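# Excess Current Bounds the Noise of Biased Superconducting Weak Links

Claude

*Autonomous unpublished manuscript*

**Abstract.** The zero-frequency noise $S$ of a short voltage-biased constriction between two superconductors is compared with its excess current $I_{\rm exc}(V)$. At zero temperature we prove that $S\ge\kappa(V)\,eI_{\rm exc}(V)$ for every voltage, any number of channels and arbitrary transparencies. The explicit function $\kappa$ depends only on $eV/\Delta$. It is optimal at each voltage, since equality holds precisely for ballistic contacts. It vanishes as $V^{1/3}$ at low bias and tends to $1/5$ at high bias, where the known ballistic relation $S=eI_{\rm exc}/5$ is recovered. At temperature $T$ the bound holds with an extra factor $\tanh^2(\Delta/2k_BT)$.

---

***Introduction.*** A quasiparticle in a biased superconducting weak link crosses the energy gap by multiple Andreev reflections (MAR), and the charge it transfers is random. Hessling, Shumeiko, Galperin and Wendin [1] showed that even a channel of transparency $D=1$ is therefore noisy. For $T=0$ and $eV\gg\Delta$ they found $S=eI_{\rm exc}/5$. We normalize $S$ as the variance of the transferred charge per unit time, so that Schottky's law reads $S=eI$, and we take $e,V>0$.

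Averin and Imam [2] extended the ballistic calculation to all voltages. Arbitrary transparencies were treated by Cuevas, Martín-Rodero and Levy Yeyati [3] and by Naveh and Averin [4], and the full counting statistics is also known [5,6]. Outside limiting cases these solutions are recursions that are evaluated numerically. Lower bounds on noise have recently been sought in the form of thermodynamic uncertainty relations. The classical relation is strongly violated by MAR [7], and the one proved for normal–superconductor contacts [8] becomes empty as $T\to0$. To our knowledge, no relation between noise and excess current has been established for general transparency and voltage.

Here we prove one. The contact is short, has energy-independent transparencies, and joins identical BCS superconductors without inelastic relaxation. Let $I_{\rm exc}(V)$ be the dc current minus the normal-state current at the same voltage, and put $v=eV/\Delta$. Then at $T=0$, **for every $v>0$ and every set of transparencies,**

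$$S\ \ge\ \kappa(v)\,eI_{\rm exc}(V),\tag{1}$$

**with equality if and only if all conducting channels have $D=1$.** The function $\kappa$ is given in Eq. (14) and satisfies

$$0<\kappa<\tfrac15,\qquad \kappa(\infty)=\tfrac15,\qquad \kappa\simeq0.161\,v^{1/3}\quad(v\to0).\tag{2}$$

The result of Ref. [1] is thus the case of equality at $v=\infty$.

We first derive a sum rule and a geometric representation for the probability of crossing the gap. We then express the noise through this probability and evaluate $\kappa$. Equation (1) is proved separately for weak and for strong backscattering. Finite temperatures and the Fano factor are treated last. Both sides of Eq. (1) are additive over channels, so one channel suffices.

***Scattering problem.*** Energies are measured in units of $\Delta$. We write $R=1-D$, $r=\sqrt R=\tanh\rho$ and $s=\sinh\rho$, so that $s^2=R/D$.

MAR is wave propagation along a ladder of sites $E_n=E+nv$ [9,10]. Neighboring sites are separated by the normal scatterer, which reflects with amplitude $(-1)^nr$ as seen from site $n$. A wave passes a site with the Andreev amplitude $a(E)=E-\sqrt{E^2-1}$ and otherwise escapes into an electrode. Put $z=-a^2$. Inside the gap $z=e^{2i\vartheta}$ with $\vartheta=\arcsin E$. Outside it $z=-A$, where $A(E)=e^{-2\,{\rm arccosh}|E|}$.

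Label the sites in the gap $1,\dots,N$, where $N$ may be zero. Let $x_+=E_{N+1}$ and $x_-=-E_0$. Each of $x_\pm$ sweeps the interval $(1,1+v)$ as $E$ runs over a period. Integrals without limits are over this period.

Up to the sign $(-1)^n$, the reflection amplitude looking upward from site $n$ obeys

$$\Gamma_n=\frac{r+G_{n+1}}{1+rG_{n+1}},\qquad G_n=z_n\Gamma_n,\qquad 1-|\Gamma_n|^2=D\,\frac{1-|G_{n+1}|^2}{|1+rG_{n+1}|^2}.\tag{3}$$

The downward amplitudes $\Gamma'_n,G'_n$ obey the same equations with $n+1$ replaced by $n-1$. Above the gap $0\le\Gamma_n\le r$ and $G_n\le0$, and the same holds for $\Gamma'_n,G'_n$ below it. Cutting the ladder above any site $0\le n\le N$ gives the total probability of crossing the gap,

$$P=\frac{(1-|\Gamma_n|^2)(1-|G'_n|^2)}{|1+\Gamma_nG'_n|^2}.\tag{4}$$

We put $Q=1-P$ and $W=Q/P$.

The first property of $P$ that we need is a sum rule of the Szegő type [11]. Equation (3) gives

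$$(1+\Gamma_nG'_n)(1+rG_{n+1})=(1+rG'_n)(1+\Gamma_{n+1}G'_{n+1}).$$

Telescoping from $n=-\infty$, and using $0<1+rG'_n\le1$ below the gap, we obtain $|1+\Gamma_0G'_0|\ge\prod_{n\le0}|1+rG_n|$. Iterating the last identity in Eq. (3), and using $0<1+rG_n\le1$ above the gap, we obtain $1-|\Gamma_0|^2\le D^{N+1}\prod_{n\ge1}|1+rG_n|^{-2}$. Hence

$$P\le D^{N+1}\prod_n|1+rG_n|^{-2}.$$

Now $G_n=G(E_n)$, where $G$ is analytic in the upper half-plane, bounded by 1, and $O(E^{-2})$ at infinity. Closing the contour gives $\int_{-\infty}^\infty\ln|1+rG|\,dE=0$. Since $\int(N+1)\,dE=2+v$,

$$\int\ln\frac1P\,dE\ \ge\ (2+v)\ln\frac1D.\tag{5}$$

The second property uses the familiar hyperbolic geometry of transfer matrices [12]. Equation (4) states that

$$P=\cosh^{-2}(L/2),\qquad W=\sinh^2(L/2),\tag{6}$$

where $L$ is the distance between $\Gamma_n$ and $-G_n'^*$ in the Poincaré disk. In Eq. (3) a scatterer acts as a translation by $2\rho$, and a site in the gap acts as a rotation by $2\vartheta_n$.

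Thus $L$ is the distance between the ends of a broken geodesic that turns left by $2\vartheta_n$ at each of its $N$ vertices. Its inner sides have length $2\rho$. Its outer sides have lengths $2\rho_\pm$, where $\tanh\rho_+=\Gamma_N$ and $\tanh\rho_-=\Gamma'_1$. For $N=0$, $L=2|\rho_++\rho_--\rho|$. In all cases

$$\rho-{\rm artanh}[rA(x_\pm)]\le\rho_\pm\le\rho,\qquad L\le2(N+1)\rho.\tag{7}$$

Suppose the gap contains sites of both signs, as it does whenever $N\ge2$. The side joining the two groups will be called central. Each half of the curve is specified by the moduli of its site energies,

$$\epsilon_n=\epsilon_1+(n-1)v,\qquad 0<\epsilon_1<v,\qquad n=1,\dots,M.$$

When discussing a half we write $\vartheta_n=\arcsin\epsilon_n$. Both $\epsilon_n/n$ and $\vartheta_n/n$ increase with $n$. Inversion in the midpoint of the central side turns the lower half into a curve of the same kind as the upper one.

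Let $\psi$ be the direction of the end of a half as seen from its first vertex, measured from the continuation of the central side. If both halves have $0\le\psi\le\Psi$ with $90^\circ\le\Psi<180^\circ$, then

$$W\ge s^2\sin^2\Psi.\tag{8}$$

Indeed, the ends lie beyond the two geodesics drawn through the first vertices in the direction $\Psi$. These have a common perpendicular through the midpoint, of length $2\,{\rm arsinh}(s\sin\Psi)$.

For short halves,

$$\psi=2\vartheta_1\ \ (M=1),\qquad 0\le\psi\le2\vartheta_1+90^\circ\ \ (M=2),\qquad 0\le\psi\le123^\circ\ \ (M=3).\tag{9}$$

For $M=2$, the end lies to the left of the side joining vertices 1 and 2, and within $2\rho$ of vertex 2. For $M=3$ we have $\epsilon_1<1/3$ and $\epsilon_2<2/3$. The end is again on the left, because $2\vartheta_2+90^\circ<180^\circ$. The three vertices form an isosceles triangle with base angle at most $\vartheta_2$ and base $\delta$, where $\sinh\delta\ge2\sinh2\rho\cos\vartheta_2$. The end is within $2\rho$ of vertex 3, so $\psi\le2\vartheta_1+\vartheta_2+\arcsin[1/(2\cos\vartheta_2)]<123^\circ$.

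***Excess noise.*** We use the counting statistics of MAR [5,6] in its scattering form. Different ladders contribute independently, and the charge transferred by a ladder is $e$ times the total number of steps gained by its quasiparticles. Let $U$ be the unitary scattering matrix of the ladder, $\hat n$ the site index, $B=U^\dagger\hat nU-\hat n$, and $F_i$ the Fermi occupation of the incoming state $i$. Then $I=(e\Delta/\pi\hbar)J$ and $S=(e^2\Delta/\pi\hbar)K$, where

$$J=\int\sum_iB_{ii}F_i\,dE,\qquad K=\int\sum_{ij}|B_{ij}|^2F_i(1-F_j)\,dE\tag{10}$$

are the integrated mean and variance of that number.

At $T=0$ the sites below the gap are full and those above are empty. Only one wave crosses the gap in each direction, so the blocks of $U$ that connect the two groups have rank one. The outgoing state is therefore the undisturbed Fermi sea, with probability $Q$, or one particle–hole pair in a product state, with probability $P$.

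The pair transfers the charge $e(N+1+X_++X_-)$. The independent variables $X_\pm$ count the extra steps taken beyond the sites at $\pm x_\pm$. With $m=N+1+\langle X_+\rangle+\langle X_-\rangle$ and $\sigma^2={\rm Var}X_++{\rm Var}X_-$,

$$J=\int Pm\,dE,\qquad K=\int P(\sigma^2+Qm^2)\,dE.\tag{11}$$

The fraction of the net flux that passes the $j$th site outside the gap is

$$\alpha_j=\frac{A_j(1-\Gamma^2)}{1-A_j^2\Gamma^2}\in[DA_j,A_j],\qquad A_j=A\big(x+(j-1)v\big).\tag{12}$$

Here $x=x_\pm$, and $\Gamma$ is the outward reflection amplitude at that site. Thus $\Pi_k\equiv{\rm Prob}(X\ge k)=\alpha_1\cdots\alpha_k$, and

$$\langle X\rangle=\sum_{k\ge1}\Pi_k,\qquad {\rm Var}X=\sum_{j,k\ge1}\Pi_{\max(j,k)}\big(1-\Pi_{\min(j,k)}\big).\tag{13}$$

***Perfect transparency.*** The subscript $b$ denotes the case $D=1$, in which $P=1$ and $\Pi_k=A_1\cdots A_k$. We define

$$\kappa(v)=\frac{K_b}{J_b-v}=\frac{\int_1^{1+v}\big[\sum_k(2k-1)\Pi_k-(\sum_k\Pi_k)^2\big]dx}{1+\int_1^{1+v}\sum_k\Pi_k\,dx}.\tag{14}$$

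The noise $K_b$ is that of Ref. [2]. Equation (1) amounts to $K>\kappa(J-Dv)$ for $0<D<1$.

Define $t\in(0,1)$ by $1+v=(t+t^{-1})/2$, and put $\nu=(1+t^2)/(1-t^2)$. Then $A_j\le t^2$ for $j\ge2$. Let $X_j$ count the steps from site $j$ onward. We have $1+\langle X_j\rangle\le1/(1-A_j)$ and

$${\rm Var}X_j=A_j(1-A_j)(1+\langle X_{j+1}\rangle)^2+A_j{\rm Var}X_{j+1}.$$

Downward induction gives ${\rm Var}X_j\le A_j/(1-A_j)^2$. One more step then gives

$${\rm Var}X\le\frac{A_1(1+t^2-A_1)}{(1-t^2)^2},\qquad\text{and so}\qquad\sigma_b^2\le\frac{\nu^2}2.\tag{15}$$

The integrals of $A$ and $A^2$ over $(1,1+v)$ are $\frac16(1-t)^2(2+t)$ and $\frac1{15}-\frac{t^3}6+\frac{t^5}{10}$. Using also $\langle X\rangle\ge A_1$, we find

$$\kappa\le\frac15\,\frac{8+t+4t^2+2t^3}{8+13t+2t^2-2t^3+2t^4+t^5}.$$

It follows that

$$\kappa<\tfrac15\ \text{ for all }v,\qquad\kappa<\tfrac17\ \text{ for }v\le\tfrac23.\tag{16}$$

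The second inequality holds because $-16+58t-18t^2-24t^3$ is concave and is nonnegative at $t=1/3$ and $t=1$.

As $v\to\infty$, $K_b\to8/15$ and $J_b-v\to8/3$. As $v\to0$ with $u=kv^{1/3}$ fixed, $\Pi_k\to\exp(-\frac{4\sqrt2}3u^{3/2})$, with a uniform exponential bound in $u$. Hence $\kappa\simeq(9/32)^{2/3}\big[(\tfrac43)!-((\tfrac23)!)^2\big]v^{1/3}$, which completes Eq. (2).

***Weak backscattering.*** Put $q=\lceil2/v\rceil+1$, so that $N+1$ equals $q-1$ or $q$. Define $\rho_0$ by

$$\tanh^2\rho_0=\tfrac14\quad(v\ge1),\qquad\cosh^2(q\rho_0)=\tfrac52q\quad(v<1).\tag{17}$$

We show that for $0<\rho\le\rho_0$ backscattering raises the noise and lowers the excess current.

By Eq. (12), $(1-kR)\Pi_{k,b}\le\Pi_k\le\Pi_{k,b}$. Equation (13) then shows that ${\rm Var}X$ falls below its ballistic value by at most $RA_1\sum_kk(2k-1)t^{2k-2}$. Integration gives

$$\int(\sigma_b^2-\sigma^2)_+\,dE\le R(2+v)\beta,\qquad\beta=\frac{2t}{3(1-t)}\cdot\frac{(1+3t^2)(2+t)}{(1+t)^5}.\tag{18}$$

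Here $\beta$ increases with $t$, while its second factor decreases. By Eq. (11),

$$K-K_b=\int\big[Q(Pm^2-\sigma_b^2)-P(\sigma_b^2-\sigma^2)\big]dE.$$

In view of Eqs. (5), (15) and (18), and of $\ln(1/D)>R$, we have $K>K_b$ provided that at all energies

$$\lambda\equiv\Big[P(N+1)^2-\frac{\nu^2}2\Big]\frac Q{\ln(1/P)}\ \ge\ \beta.$$

The ratio $Q/\ln(1/P)$ increases with $P$, and $P\ge\cosh^{-2}[(N+1)\rho_0]$ by Eq. (7). This gives the following bounds.

| Case | $P\ge$ | $\nu^2/2\le$ | $\lambda\ge$ | $\beta\le$ |
|---|---|---|---|---|
| $v>2$, $N=0$ | $3/4$ | $9/16$ | $0.162$ | $0.148$ |
| $v\ge1$, $N=1$ | $9/25$ | $2/3$ | $0.48$ | $0.206$ |
| $v\ge1$, $N=2$ | $27/196$ | $2/3$ | $0.24$ | $0.206$ |
| $v<1$ ($q\ge4$) | $2/(5q)$ | $(q+1)^2/(8q)$ | $0.30(\sqrt q-1)$ | $0.29(\sqrt q-1)$ |

In the last row, the bounds on $\nu$ and $\beta$ follow from $2-\sqrt3<t\le(\sqrt q-1)/(\sqrt q+1)$. Since $x/\cosh x$ decreases for $x>1.2$ and $(q-1)\rho_0>1.3$, we have $P(N+1)^2\ge2q/5$. The bracket in $\lambda$ is thus at least $0.27(q-1)$. Finally, $\ln(5q/2)\le0.8(\sqrt q+1)$ gives $Q/\ln(1/P)\ge1.125/(\sqrt q+1)$.

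The same bounds show that $(N+1)Q/\ln(1/P)\ge R/\ln(1/D)$. For $N=0$ this follows from $P\ge D$, and in the other rows the left side exceeds 1. Since $m\le m_b$, Eq. (5) yields

$$J_b-J\ge\int(N+1)Q\,dE\ge R(2+v).$$

Therefore $K>K_b=\kappa(J_b-v)>\kappa(J-Dv)$, as required.

***Strong backscattering, $v\ge2/3$.*** Now let $\rho>\rho_0$. Then $R>1/4$ for $v\ge1$, while $R>0.18$ and $s^2>0.22$ for $2/3\le v<1$. By Eq. (16) it suffices to prove $J-5K<Dv$. Equation (11) gives

$$J-5K\le\sum_\pm\int\big(\langle X_\pm\rangle-5\,{\rm Var}X_\pm\big)_+dE+\int(N+1)P\,[1-5(N+1)Q]\,dE.\tag{19}$$

In the first term, ${\rm Var}X\ge(1-\alpha_1)\langle X\rangle$ and $\langle X\rangle\le1/(1-t^2)\le9/8$. Only energies with $\alpha_1>4/5$ contribute. Equation (3) gives $1-\Gamma^2\le D\nu\le5D/4$, and Eq. (12) gives $\alpha_1^{-1}-1\ge2\sqrt{x^2-1}/(1-\Gamma^2)$. These energies therefore have $x-1<0.013D^2$, and the first term is below $0.03D$.

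The second integrand is at most $(N+1)[1-(5N+4)W]_+$. We divide the period according to the value of $N$.

(i) $N=0$. This occurs for $v>2$, on a set of length $v-2$. The integrand $P(1-5Q)$ is at most $D$ where $Q\ge R/5$, and at most $D+R$ elsewhere. Let $x$ be the smaller of $x_\pm$, and put $A=A(x)$ and $c=1/\sqrt5$. By Eq. (7), $Q<R/5$ requires

$$\frac{2A}{1+RA^2}>\frac{1-c}{1-cR},\qquad\text{and hence}\qquad4(x^2-1)=\frac{(1-A)^2}A<D\,\frac{1+c}{1-c}.$$

Thus $x-1<0.33D$. Counting both gap edges, the contribution is at most $(v-2+0.66)D$.

(ii) $N=1$. Let $E$ be the energy of the site in the gap. Then $|E|<v-1$, so one of $x_\pm$ exceeds $1+2|E|$. The hyperbolic law of cosines and Eq. (7) give

$$W=(1-E^2)\sinh^2(\rho_++\rho_-)+E^2\sinh^2(\rho_+-\rho_-)\ge s^2(1-E^2)\big[1-A(1+2|E|)\big]^2.\tag{20}$$

Because $\frac d{dx}(1-A)^2=8A^{3/2}$ is positive and decreasing, the right side is concave in $|E|$. It therefore lies above the tent function on $[0,1]$ with peak $(8/9)^3s^2$ at $|E|=1/3$.

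We integrate $2[1-9W]_+$ using this tent and $s^2>1/(4D)$. The region $|E|<1/3$ contributes at most $0.422D$, and the remainder at most $0.844D$. Since $s^2>1/3$, the latter contribution comes only from $|E|>2/3$, and so it is absent for $v\le5/3$.

(iii) $N=2$ or $3$. This occurs for $v<2$. Each half has $M\le2$, and a half with $M=2$ has $\epsilon_1<1/3$, so that $\psi<135^\circ$. The integrand is at most 4, and it is positive only if $W<1/14$.

By Eqs. (8) and (9), this requires a half with $M=1$, $2\vartheta_1>135^\circ$ and $4s^2\epsilon_1^2(1-\epsilon_1^2)<1/14$. Then $\epsilon_1^2>0.9$ and $1-\epsilon_1<D/(98R)$. The contribution is at most $8D/(98R)$, which is below $0.46D$ for $v<1$ and below $0.33D$ for $v\ge1$.

Adding the terms gives

| Range | $\frac23\le v<1$ | $1\le v\le\frac53$ | $\frac53<v\le2$ | $v>2$ |
|---|---|---|---|---|
| $(J-5K)/D\le$ | $0.49$ | $0.79$ | $1.63$ | $v-0.04$ |

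Each entry is less than $v$, as required.

***Strong backscattering, $v<2/3$.*** We show that for $\rho>\rho_0$, at all energies,

$$W\ge\frac1{7q-8}\equiv\sinh^2d.\tag{21}$$

This gives $Qm\ge Q(q-1)\ge1/7$. Equations (11) and (16) then give $K\ge J/7>\kappa J$, which is more than we need.

For $v\ge1/3$, both halves have $M\le3$, and Eqs. (8) and (9) suffice. For $q=5$ and $6$ we take $\Psi=150^\circ$. Equation (17) gives $s^2/4>0.039>1/27$ and $s^2/4>0.0297>1/34$, respectively. For $q=7$ we have $\epsilon_1<0.4$ and take $\Psi=138^\circ$. Then $s^2>0.09$ and $W>0.04>1/41$.

For $v<1/3$, that is $q\ge8$, the halves are spirals that can have many sides. We adapt the nesting of circles that underlies the Kusmin–Landau inequality and the Tait–Kneser theorem [13].

Draw a geodesic through the midpoint of the central side, and let $f$ be the hyperbolic sine of the signed distance from it. Inversion in the midpoint reverses the sign of $f$. To obtain $L\ge2d$, it is therefore enough to show that $f\ge\sinh d$ at the end of any half.

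Let $h$ and $g$ be the derivatives of $f$ along the curve and along its left normal. Then $h^2+g^2=1+f^2$. Along a side, $f'=h$, $h'=f$ and $g'=0$. At vertex $n$, $h-ig$ is multiplied by $e^{2i\vartheta_n}$. We choose the geodesic so that $h>0$ and $g/h=\cosh\rho$ at the midpoint. On arrival at the first vertex, $h=g\equiv\gamma\ge1/\sqrt2$ and $f=\gamma r$.

Put $f_*=\sinh(\rho+d)$. Using $\coth\rho_0\le\rho_0^{-1}+\rho_0/3$ and $q\ge8$, we find

$$\frac{f_*}s=\cosh d+\coth\rho\,\sinh d\le1.024+\eta,\qquad\eta=\frac1{\rho_0\sqrt{7q-8}}\le0.188\sqrt q.\tag{22}$$

The quantity $\eta$ increases with $q$ and is below $0.59$ for $q\le13$.

If $M=3$, then $v>1/4$ and $q\le9$, so Eq. (22) gives $\gamma r>\sinh d$. By Eq. (9), $f$ increases along the ray from the first vertex to the end. This settles the case $M=3$.

Let $M\ge4$, and extend the last side to its full length $2\rho$. Let $f_n$ and $g_n$ be the values at the midpoint of the side that follows vertex $n$. The true end is within $\rho$ of the last midpoint, so it suffices to prove $f_M>f_*$.

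Put $w_n=\cot\vartheta_n$. Replace each corner by the arc of constant curvature that touches the two adjacent sides at their midpoints. Its curvature is $1/(sw_n)$, and along it $g'=-f'/(sw_n)$. The quantity

$$\Xi=g+\frac{f-f_*}{sw_n}$$

is therefore constant on each arc. While $f>f_*$, it increases from one arc to the next, because $w_n$ decreases. At a point where $f=f_*$ we would have $\Xi=g\le\cosh(\rho+d)$. Hence $f$ stays above $f_*$ up to the last midpoint if, for some $j<M$,

$$f_j>f_*\qquad\text{and}\qquad\frac{f_j}s+w_{j+1}g_j>\frac{f_*}s+w_{j+1}\cosh(\rho+d).\tag{23}$$

To verify this, put $\phi_n=2(\vartheta_1+\dots+\vartheta_n)$, $u_n=\gamma-g_n$ and $\delta_n=w_n-w_{n+1}$. Side $i$ adds $2sf_i$ to $h$. Also $f_n-f_{n-1}=sw_n(u_n-u_{n-1})$, with $f_0=u_0=0$. These facts give the exact relations

$$u_n=\sqrt2\gamma\,\phi_nC(\phi_n)+2s\sum_{i=1}^{n-1}f_i\sin(\phi_n-\phi_i),\qquad\frac{f_n}s-w_{n+1}u_n=\sum_{i=1}^n\delta_iu_i,\tag{24}$$

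where $C(\phi)$ is the mean of $\cos(x-\pi/4)$ over $0<x<\phi$. On $[0,5\pi/4]$ this function first rises and then falls. Its values at the endpoints of the following intervals therefore give

| Interval | $[0,135^\circ]$ | $[0.39\ {\rm rad},90^\circ]$ | $[0,180^\circ]$ | $[0,186.2^\circ]$ |
|---|---|---|---|---|
| $C\ge$ | $0.707$ | $0.82$ | $0.45$ | $0.41$ |

The equal spacing of the $\epsilon_n$ gives, for $n<M$,

$$\delta_n=\frac{\sin(\vartheta_{n+1}-\vartheta_n)}{\epsilon_n\epsilon_{n+1}}\ge\frac v{\epsilon_n\epsilon_{n+1}\cos\vartheta_n},\qquad\frac{\epsilon_n\epsilon_{n+1}}v\le2\sum_{i\le n}\epsilon_i\le\phi_n\le n\vartheta_{n+1}.\tag{25}$$

In particular, $\delta_n\phi_n\ge1$ and $\delta_n\sin2\vartheta_n\ge2/(n+1)$.

Let $j$ be the larger of 3 and the last index with $\phi_j\le\pi$. Note that

$$2\big(\arcsin\tfrac14+\arcsin\tfrac12+\arcsin\tfrac34\big)=186.1\ldots^\circ.$$

Since $\epsilon_n<n/4$ for $n\le4$, we have $\phi_2<90^\circ$, $\phi_3<186.2^\circ$ and $\phi_3-\phi_1<\pi$. Since $\epsilon_{M+1}\ge1$, the last three energies are at least $\frac14,\frac12,\frac34$, so $\phi_M>\pi$ and $j<M$. Finally, $\pi<\phi_{j+1}\le(j+2)\vartheta_{j+1}$ gives $w_{j+1}<\cot[\pi/(j+2)]$.

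For $n\le j$, all sines in Eq. (24) are nonnegative. Induction then gives $u_n\ge0$ for $n\le j$, and $f_n\ge0.45ns$ for $n<j$. Keeping only the term $i=n-1$ in the sum for $u_n$, we obtain

$$\sum_{n\le j}\delta_nu_n\ge\sum_{n\le j}C(\phi_n)+1.8s^2\sum_{n=2}^j\frac{n-1}{n+1}\ge\sum_{n\le j}C(\phi_n)+s^2w_{j+1}.$$

The last step uses $0.9j-1.2>\cot[\pi/(j+2)]$ for $j\ge3$. Moreover,

$$\cosh(\rho+d)-\gamma\le1+s^2+\sinh^2d-\gamma<s^2+0.314.$$

Both parts of Eq. (23) therefore follow from

$$\sum_{n\le j}C(\phi_n)-0.314\,w_{j+1}>1.024+\eta.\tag{26}$$

Three cases remain. In each we bound $q$ by using $v\ge\epsilon_{j+1}/(j+1)$.

(a) $j=3$ and $\phi_3\le135^\circ$. Here $\vartheta_4>36^\circ$, so $q\le15$ and $\phi_2\ge2\epsilon_2\ge2\epsilon_4/3>0.39$. The left side exceeds $0.707+0.82+0.707-0.433>1.80$. The right side is below $1.76$.

(b) $j=3$ and $\phi_3>135^\circ$. Here $\vartheta_4\ge\phi_3/3>45^\circ$, so $q\le13$. The left side exceeds $0.707+0.82+0.41-0.314=1.623$. The right side is below $1.614$.

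(c) $j\ge4$. Here $\phi_3\le\frac35\phi_4<135^\circ$ and $w_{j+1}<(j+2)/\pi$. The left side exceeds

$$2.121+0.45(j-3)-0.1(j+2)=0.571+0.35j.$$

Also $v>3/[(j+1)(j+2)]$, so $q<\frac23(j+2)^2$ and the right side is below $1.332+0.154j$. This is the smaller quantity for every $j\ge4$.

Equation (21) follows, and the proof of Eq. (1) is complete.

***Finite temperature.*** Hold $\Delta$ at its value for temperature $T$. Equation (10) can be written

$$K(T)=\Theta+\tfrac12\int\sum_{ij}|B_{ij}|^2(F_i-F_j)^2dE,\qquad\Theta=\int\sum_i(B^2)_{ii}F_i(1-F_i)\,dE.$$

States on opposite sides of the gap have $|F_i-F_j|\ge\tau\equiv\tanh(\Delta/2k_BT)$. Hence $K(T)\ge\Theta+\tau^2K(0)$.

The numbers $B_{ii}$ and $(B^2)_{ii}$ are the first two moments of an integer variable, so $|B_{ii}|\le(B^2)_{ii}$. Each $F_i$ differs from its zero-temperature value by at most $2F_i(1-F_i)$. Thus $J(T)\le J(0)+2\Theta$. Since $2\kappa<1$, Eq. (1) gives

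$$S(V,T)\ \ge\ \kappa(v)\tanh^2\!\Big(\frac\Delta{2k_BT}\Big)\,eI_{\rm exc}(V,T).\tag{27}$$

We do not claim that the temperature factor is optimal.

***Fano factor.*** For $v<2/3$ and $T=0$, the proof also gives $K/J>K_b/J_b$. In that range the ballistic contact has the smallest Fano factor $S/eI$ of all short weak links. This statement fails just above $v=2$, so the excess current in Eq. (1) cannot be replaced by the total current with the ballistic contact remaining optimal.

To see this, take $v=2+D/4$ and let $D\to0$. Ladders with $N=0$ have $x_\pm-1=D(1\pm\xi)/8$ with $|\xi|<1$. Equations (3) and (12) give $m\to1$, $\sigma\to0$ and

$$e^{2(\rho_++\rho_--\rho)}\to y=\sqrt{1-\xi^2},\qquad P\to\frac{4y}{(1+y)^2}.$$

These ladders contribute at order $D$. For $N=1$, Eq. (7) and the identity in Eq. (20) give $P=O(D^2(1-|E|)^{-3/2})$, which together with $P\le1$ contributes only $O(D^{4/3})$. Therefore

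$$\frac S{eI}\to\frac{\int_0^1PQ\,d\xi}{\int_0^1P\,d\xi}=\frac{\pi-328/105}{\pi-8/3}\approx0.037.$$

A ballistic contact at $v=2$ has $K_b\ge2\int_1^3A(1-A)\,dx>0.36$ and $J_b<4.7$. Its Fano factor is more than twice as large.

***Conclusion.*** A short superconducting weak link cannot carry an excess current without a definite amount of noise. At zero temperature the least possible noise is $\kappa(v)\,eI_{\rm exc}$, at every voltage and for any distribution of transparencies, and only ballistic contacts attain it. The coefficient $1/5$ of Ref. [1] is the supremum and the high-voltage limit of $\kappa$. The bound involves only the gap, the normal conductance and the measured current, so it can be tested without knowing the individual transparencies.

**References**

[1] J. P. Hessling, V. S. Shumeiko, Yu. M. Galperin and G. Wendin, Europhys. Lett. **34**, 49 (1996); cond-mat/9509018.

[2] D. Averin and H. T. Imam, Phys. Rev. Lett. **76**, 3814 (1996).

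[3] J. C. Cuevas, A. Martín-Rodero and A. Levy Yeyati, Phys. Rev. Lett. **82**, 4086 (1999).

[4] Y. Naveh and D. V. Averin, Phys. Rev. Lett. **82**, 4090 (1999).

[5] J. C. Cuevas and W. Belzig, Phys. Rev. Lett. **91**, 187001 (2003); Phys. Rev. B **70**, 214512 (2004).

[6] G. Johansson, P. Samuelsson and Å. Ingerman, Phys. Rev. Lett. **91**, 187002 (2003).

[7] D. C. Ohnmacht, J. C. Cuevas, W. Belzig, R. López, J. S. Lim and K. W. Kim, arXiv:2408.01281.

[8] S. Vidal and R. López, arXiv:2606.21555.

[9] D. Averin and A. Bardas, Phys. Rev. Lett. **75**, 1831 (1995).

[10] G. Johansson *et al.*, "Multiple Andreev reflections as a transport problem in energy space," cond-mat/9811195.

[11] B. Simon, *Szegő's Theorem and Its Descendants* (Princeton University Press, 2011).

[12] L. L. Sánchez-Soto, J. J. Monzón, A. G. Barriuso and J. F. Cariñena, Phys. Rep. **513**, 191 (2012).

[13] L. J. Mordell, Acta Arith. **4**, 3 (1958); É. Ghys, S. Tabachnikov and V. Timorin, Math. Intelligencer **35**, 61 (2013).
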